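\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}

\title{Maximal orders with Kleinian ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Ingalls showed that, apart from one family, all Kleinian ramification data are realised by deformed symbol algebras. We give a short proof which uses no normal forms for the singularities. Comparing multiplicities shows that the ramification cover is obtained by extracting a root of a coordinate. Unique factorisation then supplies the order.
\end{abstract}

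\maketitle

We fix an integer $\ell \geq 2$ and work over a field $k$ of characteristic zero which has a primitive $\ell$-th root of unity. It need not be algebraically closed.

\section{Introduction} \label{sec:intro}

Terminal orders play the same role in the minimal model program for orders as terminal singularities do for varieties. On surfaces they were classified in \cite{CI05}. The first non-trivial local examples in dimension three are due to Chan and Ingalls \cite{CI26}, who observed that a maximal order over $R = k[[u,v,w]]$ is terminal as soon as its ramification divisor is a Kleinian singularity. The problem is then to construct such orders.

Let $G < SL_2(k)$ be a finite group and $N \triangleleft G$ a subgroup with $G/N$ cyclic of order $\ell$. Embed $D = \Spec k[[s,t]]^G$ in $\Spec R$ in any way. Together with the cyclic cover $\tilde{D} = \Spec k[[s,t]]^N \to D$, this is a {\em Kleinian ramification datum of index $\ell$}. We call it {\em exceptional} if $\ell = 4$ and $D$ has type $D_{2n+3}$ for some $n \geq 1$. Our purpose is to give a simpler proof of the main existence theorem of \cite{CI26}, which is the second theorem of its introduction.

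\begin{theorem}[Chan--Ingalls] \label{thm:main}
Let $\tilde{D} \to D$ be a Kleinian ramification datum of index $\ell$ which is not exceptional. Then there are $a,b,r \in R$ and a primitive $\ell$-th root of unity $\zeta$ such that
\begin{equation} \label{eq:A}
A = \frac{R\langle x,y \rangle}{(x^{\ell} - a,\ y^{\ell} - b,\ yx - \zeta xy - r)}
\end{equation}
is a maximal order, ramified only on $D$, with ramification cover $\tilde{D} \to D$.
\end{theorem}

The only earlier proof we know is that of \cite[Sections~5 and 6]{CI26}. It studies the algebra (\ref{eq:A}) using the diamond lemma, an eigenspace decomposition and a binomial expansion. It then tabulates the pairs $(G,N)$, writes down six families of triples $(a,b,r)$, and identifies the ADE types of both the discriminant and the cover for each family.

We instead derive $a,b,r$ from the cover. The key point is Lemma~\ref{lem:root}, which says that $\tilde{D}$ is obtained by extracting an $\ell$-th root of a {\em coordinate} $a \in R$. For $\ell \leq 3$ this holds simply because $D$ is a double point and $\tilde{D}$ is at worst one, and for $\ell \geq 4$ only cyclic groups remain. As the cover is unramified in codimension one, unique factorisation in $R/(a)$ puts the equation of $D$ in the form $f = c^{\ell} - ab$. We take $r = (1-\zeta)c$ and build $A$ inside the symbol algebra $(a,f)_{\zeta}$, where freeness follows by counting dimensions. No equation for $\tilde{D}$ is ever computed, and forms of $D$ over a non-closed field need no separate treatment.

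The new part of the argument is Section~\ref{sec:Kleinian}. Section~\ref{sec:symbols} is a shortened treatment of known material. The algebra (\ref{eq:A}), its normal element $p$ and the idea of inverting $a$ and $b$ in turn are taken from \cite[Section~5]{CI26}. The substitution which embeds it in a symbol algebra is standard for the quantum Weyl algebra at a root of unity. For the structure and ramification of that algebra see \cite{Bav}, \cite[Section~6]{BY} and \cite[Theorem~B]{AM}. Quotients and cyclic covers of Kleinian singularities are studied through explicit equations in \cite{Cat} and \cite{CMPST}. We do not use the results of any of these papers.

\section{Background on Orders and Kleinian Singularities} \label{sec:back}

In this section, we fix terminology and state the classical facts we need.

Let $V$ be a noetherian normal domain with fraction field $K$. An {\em order} in a central simple $K$-algebra $Q$ is a module-finite $V$-subalgebra which spans $Q$ over $K$. It is {\em maximal} if no other order contains it. The following criterion goes back to \cite{AG}.

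\begin{lemma} \label{lem:maximal}
Let $\Lambda$ be an order over a discrete valuation ring with uniformiser $q$. Suppose $\pi \in \Lambda$ satisfies $\pi\Lambda = \Lambda\pi$ and $\pi^e = q$ for some $e \geq 1$, and that $\Lambda/\pi\Lambda$ is simple. Then $\rad \Lambda = \pi\Lambda$ and $\Lambda$ is maximal.
\end{lemma}
\begin{proof}
We have $(\pi\Lambda)^e = q\Lambda \subseteq \rad\Lambda$ and $\Lambda/\pi\Lambda$ is simple, so $\pi\Lambda$ is the radical and contains every proper ideal. Suppose $\Gamma \supsetneq \Lambda$ is an order, and take $n \geq 1$ minimal with $\pi^n\Gamma \subseteq \Lambda$. Then $\pi^n\Gamma$ is an ideal of $\Lambda$ not contained in $\pi\Lambda$, so it equals $\Lambda$. Hence $\Gamma = \Lambda\Gamma = \pi^n\Gamma = \Lambda$, a contradiction.
\end{proof}

In this situation, the {\em ramification} of $\Lambda$ is the centre of $\Lambda/\pi\Lambda$, viewed as an extension of the residue field and equipped with the automorphism given by conjugation by $\pi$. It is unchanged by completion. We say $\Lambda$ is {\em unramified} if the extension is trivial. When $\Lambda$ is the localisation of an order at a prime divisor $D$, the {\em ramification cover} is the normalisation of $D$ in this extension.

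Given a field $L \supseteq k$, elements $\alpha,\beta \in L^{\times}$ and a primitive $\ell$-th root of unity $\zeta$, the {\em symbol}
$$(\alpha,\beta)^L_{\zeta} = L\langle g,h\rangle/(g^{\ell} - \alpha,\ h^{\ell} - \beta,\ hg - \zeta gh)$$
is a central simple $L$-algebra with basis $g^ih^j$, $0 \leq i,j < \ell$.

For a Kleinian ramification datum we write
$$T = k[[s,t]]^G = R/(f), \qquad S = k[[s,t]]^N.$$
These are normal local domains of dimension two with residue field $k$. Let $\frakm \subset T$ and $\frakn \subset S$ be the maximal ideals, and $F \subset E$ the fraction fields. We use three standard facts.

\begin{enumerate}
\item[(K1)] The ring $S$ is finite over $T$, and $E/F$ is Galois with group $G/N$. The extension $T \subset S$ is unramified at height one primes, because $SL_2$ contains no reflections.
\item[(K2)] The invariant ring of a non-trivial finite subgroup of $SL_2(k)$ is a hypersurface of multiplicity two \cite[Chapter~6]{LW}. (Embedding dimension and multiplicity may be computed after extending $k$.)
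\item[(K3)] If $G$ is not cyclic, its abelianisation is $(\mathbb{Z}/2)^2$, $\mathbb{Z}/4$, $\mathbb{Z}/3$, $\mathbb{Z}/2$ or trivial, according as its type is $D_{2n+2}$, $D_{2n+3}$, $E_6$, $E_7$ or $E_8$. This is read off from the presentations in \cite[Section~6.5]{CM}.
\end{enumerate}

A surface double point has Hilbert--Samuel function $\binom{j+2}{3} - \binom{j}{3} = j^2$, and a smooth point has $\binom{j+1}{2} \leq j^2$. Also, the multiplicity of a finite module over a noetherian local domain is its rank times the multiplicity of the ring \cite[Theorem~14.8]{Mat}. Since $S$ has rank $\ell$ over $T$, (K2) gives
\begin{equation} \label{eq:lengths}
\dim_k S/\frakn^j \leq j^2, \qquad \dim_k S/\frakm^jS = \ell j^2 + O(j).
\end{equation}

\section{Orders inside symbols} \label{sec:symbols}

In this section, we attach a maximal order to an equation of the form $c^{\ell} - ab$. Let $K$ be the fraction field of the factorial ring $R = k[[u,v,w]]$, and let $\zeta$ be a primitive $\ell$-th root of unity.

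\begin{proposition} \label{prop:order}
Let $a,b,c \in R$ with $a,b$ coprime. Suppose that $f = c^{\ell} - ab$ is prime and that $X^{\ell} - a$ is irreducible over the fraction field $F$ of $R/(f)$. Then the algebra $A$ in {\rm (\ref{eq:A})} with $r = (1-\zeta)c$ is a maximal order, ramified only at $(f)$. Its ramification there is $F[X]/(X^{\ell} - a)$, with the automorphism $X \mapsto \zeta X$.
\end{proposition}
\begin{proof}
Irreducibility implies $f \nmid a$. Let $x,p$ be the generators of $Q = (a,f)^K_{\zeta}$, so that $x^{\ell} = a$, $p^{\ell} = f$ and $px = \zeta xp$. Put $y = x^{-1}(c-p)$. Then
$$xy = c - p, \qquad yx = c - \zeta p, \qquad yp = \zeta py,$$
so $yx - \zeta xy = r$. Moving each $x^{-1}$ to the left gives
$$y^{\ell} = x^{-\ell}\prod_{i=0}^{\ell-1}(c - \zeta^{-i}p) = a^{-1}(c^{\ell} - f) = b.$$
We thus have a homomorphism $A \to Q$. Its image contains $x$ and $p$, so spans $Q$ over $K$. The relations show that the $\ell^2$ monomials $x^iy^j$, $0 \leq i,j < \ell$, span $A$ over $R$. As $\dim_K Q = \ell^2$, their images are linearly independent. Hence $A$ is free over $R$ and is an order in $Q$.

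Let $A_q$ be the localisation of $A$ at a height one prime $(q)$ of $R$, with residue field $\kappa$. If $q \nmid a$, then $A_q$ is generated by $x,p$, since $y = a^{-1}x^{\ell-1}(c-p)$. Otherwise $q \nmid b$, and $A_q$ is generated by $p,y$, since $x = b^{-1}(c-p)y^{\ell-1}$.

Suppose $(q) \neq (f)$. Then $A_q/qA_q$ is a non-zero quotient of $(a,f)^{\kappa}_{\zeta}$ or of $(f,b)^{\kappa}_{\zeta}$, so it is central simple over $\kappa$. By Lemma~\ref{lem:maximal} with $\pi = q$, the order $A_q$ is maximal and unramified.

Suppose $q = f$. Then the $x^ip^j$, $0 \leq i,j < \ell$, form a basis of $A_q$. Hence $pA_q = A_qp$, and $A_q/pA_q$ is the field $F[x]/(x^{\ell} - a)$. By Lemma~\ref{lem:maximal} with $\pi = p$, the order $A_q$ is maximal. It has the stated ramification because $pxp^{-1} = \zeta x$.

Finally, any order containing $A$ must lie in $\bigcap_q A_q$, and this intersection is $A$ because $A$ is free.
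\end{proof}

\section{Orders ramified on Kleinian singularities} \label{sec:Kleinian}

In this section, we show that Proposition~\ref{prop:order} applies to every Kleinian ramification datum which is not exceptional. Fix such a datum and a generator $\sigma$ of $G/N$, and keep the notation of Section~\ref{sec:back}.

\begin{lemma} \label{lem:root}
There is an element $\xi \in \frakn$ such that $\xi^{\ell} \in \frakm \setminus \frakm^2$ and $\sigma(\xi) = \zeta\xi$ for a primitive $\ell$-th root of unity $\zeta$.
\end{lemma}
\begin{proof}
It is enough to find a $\sigma$-eigenvector $\xi \in \frakn$ with $\xi^{\ell} \notin \frakm^2$. Indeed, if its eigenvalue has order $d$, then $\xi^d \in \frakm$ and $\xi^{\ell} \in \frakm^{\ell/d}$, which forces $d = \ell$.

Suppose $\ell \leq 3$. Since $\sigma$ is diagonalisable, $\frakn$ is generated by eigenvectors $\xi_1,\ldots,\xi_m$. Assume that all the $\xi_i^{\ell}$ lie in $\frakm^2$. A monomial of degree $\ell(j+m)$ in the $\xi_i$ is divisible by a product of $j$ factors of the form $\xi_i^{\ell}$, so $\frakn^{\ell(j+m)} \subseteq \frakm^{2j}S$. Now (\ref{eq:lengths}) gives
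$$4\ell j^2 + O(j) = \dim_k S/\frakm^{2j}S \leq \dim_k S/\frakn^{\ell(j+m)} \leq \ell^2(j+m)^2.$$
Letting $j \to \infty$ we find $\ell \geq 4$, a contradiction.

Suppose $\ell \geq 4$. As the datum is not exceptional, (K3) shows that $G$ is cyclic, say of order $n\ell$. An element of order $\ell$ has distinct eigenvalues in $k$, so we may choose $s,t$ to make $G$ diagonal. Then $G$ acts on $s$ by a faithful character, and $\xi = s^n$ is an eigenvector in $\frakn$. Setting $t=0$ sends $\frakm$ into $(s^{n\ell})$, so $\xi^{\ell} = s^{n\ell} \notin \frakm^2$.
\end{proof}

\begin{lemma} \label{lem:equation}
Let $a \in R$ be a lift of $\xi^{\ell}$. After multiplying $f$ by a unit, we have $f = c^{\ell} - ab$ for some $b,c \in R$ with $a,b$ coprime.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:root} the power series $a$ has order one. Hence $a$ is prime and $R/(a)$ is regular, so factorial. The image $\bar{f}$ of $f$ in $R/(a)$ is not a unit. It is non-zero, since otherwise $(f) = (a)$ and $\xi = 0$.

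Take a prime factor of $\bar{f}$, and let $P \supseteq (a,f)$ be the corresponding height two prime of $R$. Both $R_P/(a)$ and $R_P/(f) = T_P$ are discrete valuation rings. The length of $R_P/(a,f)$ is therefore equal both to the multiplicity of this factor in $\bar{f}$ and to the valuation of $a$ in $T_P$. By (K1), the latter is the valuation of $\xi^{\ell}$ at a prime of $S$ above $P$, so it is divisible by $\ell$. Thus $\bar{f}$ is a unit times an $\ell$-th power. Lifting the unit to $R$ and rescaling $f$ gives $f = c^{\ell} - ab$.

Any prime $P$ as above contains $a$ and $c$. If $a$ divided $b$, we would have $f \in P^2$, and $T_P$ would not be regular. So $a,b$ are coprime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi,\zeta$ from Lemma~\ref{lem:root} and $a,b,c$ from Lemma~\ref{lem:equation}, and put $r = (1-\zeta)c$. The conjugates $\zeta^i\xi$, $0 \leq i < \ell$, of $\xi$ are distinct. Hence $X^{\ell} - a$ is irreducible over $F$, and $X \mapsto \xi$ identifies $F[X]/(X^{\ell} - a)$ with $E$. By Proposition~\ref{prop:order}, the algebra (\ref{eq:A}) is a maximal order ramified only on $D$, and its ramification there is $E/F$ with the automorphism $\sigma$. The normalisation of $T$ in $E$ is $S$, so the ramification cover is $\tilde{D} \to D$.
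\end{proof}

\begin{remark}
The proof shows that one may prescribe the generator $\sigma$ of the Galois group, and that $a$ may always be taken to be a coordinate on $\Spec R$. The exceptional data are excluded only in Lemma~\ref{lem:root}. Their index $\ell = 4$ is the first for which the comparison of multiplicities gives no contradiction.
\end{remark}

\begin{thebibliography}{CMPST}

\bibitem[AG]{AG}
M.~Auslander and O.~Goldman, \emph{Maximal orders}, Trans. Amer. Math. Soc. \textbf{97} (1960), 1--24.

\bibitem[AM]{AM}
Y.~Ait Mohamed, \emph{Section ideals and ramification of Ore extensions}, arXiv:2612.13493.

\bibitem[Bav]{Bav}
V.~Bavula, \emph{Classifications of prime ideals and simple modules of the quantum Weyl algebra $A_1(q)$ ($q$ is a root of unity)}, arXiv:2312.17302.

\bibitem[BY]{BY}
K.~A. Brown and M.~T. Yakimov, \emph{Azumaya loci and discriminant ideals of PI algebras}, arXiv:1702.04305.

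\bibitem[Cat]{Cat}
F.~Catanese, \emph{Automorphisms of rational double points and moduli spaces of surfaces of general type}, Compositio Math. \textbf{61} (1987), no.~1, 81--102.

\bibitem[CI05]{CI05}
D.~Chan and C.~Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

\bibitem[CI26]{CI26}
D.~Chan and C.~Ingalls, \emph{Some terminal orders on 3-folds}, arXiv:2607.02950.

\bibitem[CM]{CM}
H.~S.~M. Coxeter and W.~O.~J. Moser, \emph{Generators and relations for discrete groups}, fourth edition, Springer, 1980.

\bibitem[CMPST]{CMPST}
J.~Carvajal-Rojas, L.~Ma, T.~Polstra, K.~Schwede and K.~Tucker, \emph{Covers of rational double points in mixed characteristic}, arXiv:1908.01416.

\bibitem[LW]{LW}
G.~J. Leuschke and R.~Wiegand, \emph{Cohen--Macaulay representations}, Mathematical Surveys and Monographs, vol.~181, American Mathematical Society, 2012.

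\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\end{thebibliography}

\end{document}
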